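\documentclass[12pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\B{{\mathcal B}}
\def\H{{\mathcal H}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\R{{\mathcal R}}
\def\W{{\mathcal W}}
\def\k{\kappa}
\def\s{\sigma}
\def\1{{\mathbf 1}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Free products and the vacuum projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Longo, Tanimoto and Ueda that ergodicity of the canonical endomorphism passes from a half-sided modular inclusion to its infinite free power, and that this power has trivial relative commutant. The vacuum projection is exhibited as a weak limit of products of one left and one right operator. No conditional expectations, analytic elements or approximation estimates are needed.

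A variant of the argument shows that two nontrivial ergodic free factors, identical or not, already force the relative commutant to be trivial.
\end{abstract}

\section{Introduction}\label{introduction}

A half-sided modular inclusion (HSMI) $\N\subset\M$ describes the algebras of two nested half-lines in a chiral quantum field theory \cite{Wiesbrock93, AZ05}. The observables of the interval between the two endpoints form the relative commutant $\N'\cap\M$, and when the vacuum is cyclic for it one recovers a M\"obius covariant net \cite{GLW98}. Longo, Tanimoto and Ueda discovered that there may be no such observables except the scalars. Starting from any HSMI with ergodic canonical endomorphism, they proved that the free product of infinitely many copies is again such a HSMI and satisfies $\N'\cap\M=\CC\1$ \cite[Theorem 3.5]{LTU19}. Our aim is to give a simpler proof of this theorem, under the same hypotheses.

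The original proof, the only one we know in the literature, has two main parts. For the relative commutant, one projects an element onto finite free subproducts by Takesaki's conditional expectations and compares it with an operator from an unused factor, an idea which \cite{LTU19} traces to \cite{DDM14}. As the state is not a trace, that operator is approximated by analytic elements, and a norm estimate with three error terms is followed by two successive limits. For ergodicity, one proves weak convergence of the powers of the canonical unitary and then invokes results of \cite{Longo84, Longo87, Wiesbrock93}.

We keep the idea of the unused factor, but let it act from both sides. Take $a$ in the smaller algebra and $b$ in the \emph{commutant} of the larger one, both with vacuum expectation $0$, such that $ab$ has vacuum expectation $1$. Let the $\k$-th copy of $a$ act on the left and that of $b$ on the right. The product commutes with $\N'\cap\M$. Between words in which $\k$ does not occur, its matrix elements are \emph{exactly} those of the vacuum projection. Hence $\N'\cap\M$ commutes with this projection and is trivial. Ergodicity is obtained just as directly, by passing to commutants. Modular theory enters only through the classical formula for the modular objects of a free product, and the structure theorem for HSMIs is not required.

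The strategy of looking for the vacuum projection is not ours. It appears, for a different pair of algebras, in \cite[Proposition 4.3]{LTU19}. Lechner and Scotford made it a general criterion for HSMIs, in terms of weak limits under dilations, and applied it to warped convolutions \cite[Section 3]{LS22}. Correa da Silva and Lechner verified that criterion for twisted Araki--Woods algebras with twist of norm less than $1$, working with left and right fields on Fock space \cite{CL23}. This is the closest precedent for our choice of operators. These two papers construct particular families of examples and do not treat free powers of an arbitrary inclusion. Our observation is that in an infinite free power one can move the index instead of dilating, and the limit then requires no analysis.

If we do dilate, as in \cite{LS22, CL23}, we can dispense with infinitely many copies. It is asked at the end of \cite[Section 3]{LTU19} whether some free product HSMI, for instance a finite one, has nontrivial relative commutant. We show that for ergodic inclusions this never happens once two factors are nontrivial.

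Section \ref{preliminaries} fixes the notation and lists the facts on free products that we use. Section \ref{infinite} contains the whole proof of the theorem. Section \ref{arbitrary}, on which that proof does not depend, treats arbitrary families. The examples in \cite{LTU19} based on nuclearity are a separate matter and are not revisited here.

\section{Preliminaries}\label{preliminaries}

Scalar products are linear in the second variable, and $P_{\CC\Omega}$ is the projection onto the line spanned by a vector $\Omega$.

\subsection{Half-sided modular inclusions}

Let $\N\subset\M$ be von Neumann algebras and $\Omega$ a unit vector which is cyclic and separating for both. We write $\Delta_\M$, $J_\M$, $J_\N$ for the corresponding modular objects and $\s_t^\M=\Ad\Delta_\M^{it}$. The triple $(\N\subset\M,\Omega)$ is a {\bf half-sided modular inclusion} if $\s_t^\M(\N)\subset\N$ for all $t\ge0$. The opposite sign convention can be handled in the same way.

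Put $\Gamma=J_\N J_\M$. The {\bf canonical endomorphism} $\gamma=\Ad\Gamma|_\M$ maps $\M$ into $\N$. It is called {\bf ergodic} if
\[
 \bigcap_{n\ge1}\gamma^n(\M)=\CC\1 .
\]

\subsection{Free products}\label{freeproduct}

The material here goes back to Voiculescu \cite[\S1]{Voiculescu85}. Let $\H_\k$, $\k\in K$, be Hilbert spaces with unit vectors $\Omega_\k$. Put $\omega_\k=\<\Omega_\k,\cdot\,\Omega_\k\>$ and $\H_\k^\circ=\H_\k\ominus\CC\Omega_\k$. The {\bf free product Hilbert space} is
\begin{equation}\label{eq:space}
 \H=\CC\Omega\oplus\bigoplus_{n\ge1}\ \bigoplus_{\k_1\ne\k_2\ne\cdots\ne\k_n}\H_{\k_1}^\circ\otimes\cdots\otimes\H_{\k_n}^\circ ,
\end{equation}
where only neighbouring indices are required to differ. We call a simple tensor in one of the summands a {\bf word} with letters $\k_1,\dots,\k_n$, and we regard the unit vector $\Omega$ as the empty word. Words span a dense subspace, and words with different sequences of letters are orthogonal.

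Let $\L_\k$ be the closed span of the words which do not begin with $\k$, and $\R_\k$ that of the words which do not end with $\k$. Both contain $\Omega$. Concatenation, with the convention that $\Omega_\k$ and $\Omega$ are erased, gives identifications
\[
 \H_\k\otimes\L_\k=\H=\R_\k\otimes\H_\k .
\]
The {\bf left and right representations} of $\B(\H_\k)$ are $\lambda_\k(a)=a\otimes\1$ in the first identification and $\rho_\k(b)=\1\otimes b$ in the second. They are normal, and
\begin{equation}\label{eq:action}
 \lambda_\k(a)\xi=a\Omega_\k\otimes\xi\quad(\xi\in\L_\k),\qquad
 \rho_\k(b)\eta=\eta\otimes b\Omega_\k\quad(\eta\in\R_\k).
\end{equation}
The operators $\lambda_\k(a)$ and $\rho_{\k'}(b)$ commute if $\k\ne\k'$, and also if $\k=\k'$ and $ab=ba$ \cite[\S1.3]{Voiculescu85}. Thus, for any von Neumann algebras $\M_\k$ on $\H_\k$, the {\bf free product} $\M=\bigvee_\k\lambda_\k(\M_\k)$ satisfies
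\begin{equation}\label{eq:commute}
 \rho_\k(\M_\k')\subset\M'\qquad(\k\in K).
\end{equation}

Suppose that each $\Omega_\k$ is cyclic and separating for $\M_\k$. If $x_j\in\M_{\k_j}$, $\omega_{\k_j}(x_j)=0$ and $\k_j\ne\k_{j+1}$, then \eqref{eq:action} gives
\begin{equation}\label{eq:reduced}
 \lambda_{\k_1}(x_1)\cdots\lambda_{\k_n}(x_n)\Omega=x_1\Omega_{\k_1}\otimes\cdots\otimes x_n\Omega_{\k_n}.
\end{equation}
So $\Omega$ is cyclic for $\M$. The same computation on the right and \eqref{eq:commute} show that it is cyclic for $\M'$, hence separating for $\M$.

For unitaries $U_\k$ fixing $\Omega_\k$, let $\bigstar_\k U_\k$ be the unitary which fixes $\Omega$ and acts as $U_{\k_1}\otimes\cdots\otimes U_{\k_n}$ on each remaining summand of \eqref{eq:space}. On $\H_\k\otimes\L_\k$ it is the tensor product of $U_\k$ and a unitary of $\L_\k$, whence
\begin{equation}\label{eq:covariance}
 \Ad(\bigstar_{\k'}U_{\k'})(\lambda_\k(x))=\lambda_\k(U_\k xU_\k^*).
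\end{equation}
We use the same notation for antiunitaries. If $Z$ is the unitary involution that reverses words, the modular objects of $(\M,\Omega)$ are
\begin{equation}\label{eq:modular}
 \Delta_\M^{it}=\bigstar_\k\Delta_{\M_\k}^{it},\qquad
 J_\M=Z(\bigstar_\k J_{\M_\k})=(\bigstar_\k J_{\M_\k})Z ,
\end{equation}
see \cite[Lemma 1.8]{Voiculescu85}, \cite[Theorem 1]{Dykema94} and \cite[Lemma 1]{Barnett95}. The reason is that $\Omega$ and the vectors \eqref{eq:reduced} span a core for the Tomita operator. That operator reverses each such word and applies the Tomita operator of $\M_{\k_j}$ to its $j$-th entry, and \eqref{eq:modular} is read off from the polar decomposition.

\section{Free products of infinitely many copies}\label{infinite}

Given HSMIs $(\N_\k\subset\M_\k,\Omega_\k)$, $\k\in K$, with canonical endomorphisms $\gamma_\k=\Ad\Gamma_\k|_{\M_\k}$, we set
\[
 \N=\bigvee_{\k\in K}\lambda_\k(\N_\k)\ \subset\ \M=\bigvee_{\k\in K}\lambda_\k(\M_\k).
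\]
By Section \ref{freeproduct}, $\Omega$ is cyclic and separating for both algebras. The first two statements hold for every family. The first is the same routine step as in \cite{LTU19}.

\begin{lemma}\label{lm:hsmi}
The triple $(\N\subset\M,\Omega)$ is a HSMI, and $\gamma^n(\M)=\bigvee_\k\lambda_\k(\gamma_\k^n(\M_\k))$ for $n\ge1$.
\end{lemma}
\begin{proof}
By \eqref{eq:covariance} and \eqref{eq:modular}, $\s_t^\M(\N)=\bigvee_\k\lambda_\k(\s_t^{\M_\k}(\N_\k))\subset\N$ for $t\ge0$. Formula \eqref{eq:modular} for $\N$ and for $\M$, together with $Z^2=\1$, gives $\Gamma=\bigstar_\k\Gamma_\k$. Now apply \eqref{eq:covariance} again.
\end{proof}

\begin{proposition}\label{pr:ergodic}
If every $\gamma_\k$ is ergodic, then so is $\gamma$.
\end{proposition}
\begin{proof}
Let $x\in\bigcap_n\gamma^n(\M)$ and fix $\k$. By Lemma \ref{lm:hsmi} and \eqref{eq:commute}, $x$ commutes with $\rho_\k(\gamma_\k^n(\M_\k)')$ for every $n$. Ergodicity of $\gamma_\k$ says that the algebras $\gamma_\k^n(\M_\k)'$ generate $\B(\H_\k)$. As $\rho_\k$ is normal, $x$ commutes with $\rho_\k(P_{\CC\Omega_\k})$, which is the projection onto $\R_\k$. Thus $x\Omega\in\R_\k$ for all $\k$. Every nonempty word ends with some letter, so $\bigcap_\k\R_\k=\CC\Omega$. Since $\Omega$ is separating, $x$ is a scalar.
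\end{proof}

We turn to the relative commutant. Half-sidedness plays no role here, and the statement has the generality of \cite[Proposition 3.4]{LTU19}, since any faithful normal state can be put in its GNS representation.

\begin{proposition}\label{pr:irreducible}
Let $\M_0$ be a von Neumann algebra with a cyclic and separating unit vector $\Omega_0$, and let $\N_0\ne\CC\1$ be a von Neumann subalgebra. If $K$ is infinite and each $(\N_\k\subset\M_\k,\Omega_\k)$ is a copy of $(\N_0\subset\M_0,\Omega_0)$, then the free products satisfy $\N'\cap\M=\CC\1$.
\end{proposition}
\begin{proof}
Choose a nonzero $a\in\N_0$ with $\omega_0(a)=0$. As $a^*\Omega_0\ne0$ and $\M_0'\Omega_0$ is dense, there is $b\in\M_0'$ with $\omega_0(ab)=1$. Subtracting a scalar from $b$, we may also assume $\omega_0(b)=0$. The operators
\[
 y_\k=\lambda_\k(a)\rho_\k(b)
\]
have norm at most $\|a\|\|b\|$ and commute with $\N'\cap\M$, because $\lambda_\k(a)\in\N$ and $\rho_\k(b)\in\M'$.

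If $\xi,\eta$ are words and $\k$ occurs in neither, then by \eqref{eq:action}
\[
 \<\xi,y_\k\eta\>=\<a^*\Omega_\k\otimes\xi,\ \eta\otimes b\Omega_\k\>=\<\xi,P_{\CC\Omega}\,\eta\>.
\]
Indeed, in the middle term $\k$ occurs only as the first letter of one word and only as the last letter of the other. These words are therefore orthogonal unless $\xi$ and $\eta$ are both empty, in which case we get $\omega_0(ab)=1$.

Hence $y_\k\to P_{\CC\Omega}$ weakly along any sequence of distinct indices. Every $x\in\N'\cap\M$ thus commutes with $P_{\CC\Omega}$. So $x\Omega\in\CC\Omega$, and $x$ is a scalar since $\Omega$ is separating.
\end{proof}

\begin{theorem}[Longo--Tanimoto--Ueda]\label{th:main}
Suppose that the HSMI $(\N_0\subset\M_0,\Omega_0)$ has ergodic canonical endomorphism, and let $(\N\subset\M,\Omega)$ be the free product of its copies over any infinite set $K$. Then $(\N\subset\M,\Omega)$ is a HSMI, its canonical endomorphism is ergodic, and $\N'\cap\M=\CC\1$.
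\end{theorem}
\begin{proof}
The first two assertions are Lemma \ref{lm:hsmi} and Proposition \ref{pr:ergodic}. If $\N_0\ne\CC\1$, the third is Proposition \ref{pr:irreducible}. If $\N_0=\CC\1$, cyclicity makes $\H_0$, and hence $\H$, one-dimensional.
\end{proof}

Outside the one-dimensional case the inclusion is proper: $\N=\M$ would give $\gamma=\mathrm{id}$, and then $\M=\CC\1$ by ergodicity.

\begin{remark}
The wording of \cite[Theorem 3.5]{LTU19} also calls the resulting inclusion ``standard''. In the sense defined there, this would make $\Omega$ cyclic for $\N'\cap\M=\CC\1$, which is impossible unless $\dim\H=1$. The word is absent from the abstract and from the proof in that paper, and we have omitted it. The vector $\Omega$ is cyclic and separating for $\N$ and $\M$, as shown above.
\end{remark}

\section{Free products of arbitrary families}\label{arbitrary}

When $K$ is finite there is no unused letter, and we let dilations do the work instead. Here, and only here, we need the structure theorem of Wiesbrock and Araki--Zsid\'o \cite{Wiesbrock93, AZ05}, in the following form. For a HSMI $(\N\subset\M,\Omega)$ there is a one-parameter unitary group $T$ such that the algebras $\Ad T(s)(\M)$ decrease as $s$ increases, $\s_t^\M(\N)=\Ad T(e^{2\pi t})(\M)$, and $\Gamma=T(2)$. In particular,
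\begin{equation}\label{eq:tails}
 \bigcap_{t\ge0}\s_t^\M(\N)=\bigcap_{n\ge1}\gamma^n(\M).
\end{equation}
The next lemma is well known, c.f.\ \cite[Section 3]{LS22}.

\begin{lemma}\label{lm:mixing}
Let $(\N\subset\M,\Omega)$ be a HSMI with ergodic canonical endomorphism. As $t\to+\infty$, we have $\s_t^\M(a)\to\<\Omega,a\Omega\>\1$ weakly for every $a\in\N$, and $\Delta_\M^{it}\to P_{\CC\Omega}$ weakly.
\end{lemma}
\begin{proof}
Any weak limit point of the bounded family $\s_t^\M(a)$ lies in the intersection \eqref{eq:tails}, so it is a scalar. By invariance of the vector state, this scalar is $\<\Omega,a\Omega\>$. The second limit follows from $\Delta_\M^{it}a\Omega=\s_t^\M(a)\Omega$ and the density of $\N\Omega$.
\end{proof}

We return to a family of HSMIs and its free product, and identify $\H_\k$ with $\CC\Omega\oplus\H_\k^\circ\subset\H$. The following proposition is an analogue of the familiar fact that the relative commutant of a diffuse subalgebra with expectation of a free factor stays inside that factor. See \cite{Popa83} for the tracial origin of this fact and \cite[Proposition 2.7]{HU16} for the general case. Here no expectation onto $\N_\k$ is assumed.

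\begin{proposition}\label{pr:localize}
If $\gamma_\k$ is ergodic and $\dim\H_\k>1$, then $(\N'\cap\M)\Omega\subset\H_\k$.
\end{proposition}
\begin{proof}
As in Proposition \ref{pr:irreducible}, choose $a\in\N_\k$ and $b\in\M_\k'$ with $\omega_\k(a)=0$ and $\omega_\k(ab)=1$. For $t\ge0$ put
\[
 a_t=\Ad\Delta_{\M_\k}^{it}(a)\in\N_\k,\qquad b_t=\Ad\Delta_{\M_\k}^{it}(b)\in\M_\k',\qquad y_t=\lambda_\k(a_t)\rho_\k(b_t).
\]
Each $y_t$ commutes with $\N'\cap\M$. Let $\W_\k$ be the closed span of the nonempty words which neither begin nor end with $\k$. Splitting off an initial and a final letter $\k$, when present, we obtain
\[
 \H=\H_\k\oplus(\H_\k\otimes\W_\k\otimes\H_\k),\qquad y_t=a_tb_t\oplus(a_t\otimes\1\otimes b_t).
\]
Let $t\to+\infty$. By Lemma \ref{lm:mixing}, $a_t\to0$ weakly. As $a_t$ and $b_t$ are bounded, testing on simple tensors shows that the second summand of $y_t$ tends weakly to $0$. By the same lemma, $y_t\Omega=\Delta_{\M_\k}^{it}ab\,\Omega_\k\to\Omega$ weakly. So for $x\in\N'\cap\M$ and $\eta\perp\H_\k$,
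\[
 \<\eta,x\Omega\>=\lim_{t\to+\infty}\<\eta,xy_t\Omega\>=\lim_{t\to+\infty}\<\eta,y_tx\Omega\>=0. \qedhere
\]
\end{proof}

\begin{theorem}\label{th:arbitrary}
Consider any family, finite or infinite, of HSMIs with ergodic canonical endomorphisms, at least two of which act on spaces of dimension greater than one. Its free product is a HSMI with ergodic canonical endomorphism, and $\N'\cap\M=\CC\1$.
\end{theorem}
\begin{proof}
By Lemma \ref{lm:hsmi} and Proposition \ref{pr:ergodic}, only the last assertion remains. Proposition \ref{pr:localize}, applied to two distinct indices $\k$ and $\k'$, gives $(\N'\cap\M)\Omega\subset\H_\k\cap\H_{\k'}=\CC\Omega$, and $\Omega$ is separating for $\M$.
\end{proof}

The proof depends on a single flow which maps both $\N_\k$ and $\M_\k'$ into themselves. This is why it does not conflict with the split free product inclusions of \cite[Theorems 4.4, 4.5]{LTU19}, which are not half-sided modular. For the same reason it does not decide the question, raised in \cite[Section 5]{LTU19}, of double cone algebras in finite free products of two-dimensional Borchers triples.

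\end{document}
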